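# A short proof that κ_cdt can exceed κ_sct + κ_inp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramsey constructed stable theories with $\kappa_{\rm cdt}>\kappa_{\rm sct}+\kappa_{\rm inp}$, answering a question of Shelah. We give a short, elementary proof of his theorem, including its consistency statement. The proof uses no strong colouring theorem, no Fraïssé limits and no indiscernible trees. The ZFC example comes from an unbounded chain in $\omega^\omega$.

## 1. Introduction

We recall Shelah's definitions [S1, III.7]. Let $T$ be a complete theory and $x$ a finite tuple of variables.

- A *cdt-pattern of height $\kappa$* consists of formulas $\varphi_i(x,y_i)$, for successor ordinals $i<\kappa$, and parameters $(a_\eta)_{\eta\in\omega^{<\kappa}}$. For each $\eta\in\omega^\kappa$ the branch $\{\varphi_i(x,a_{\eta|i})\}_i$ is consistent. For each $i$ there is a finite $k_i$ such that $\{\varphi_{i+1}(x,a_{\eta^\frown n}):n<\omega\}$ is $k_i$-inconsistent for all $\eta\in\omega^i$.
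- An *sct-pattern* is a cdt-pattern in which $\varphi_i(x,a_\eta)\wedge\varphi_j(x,a_\nu)$ is inconsistent whenever $\eta\in\omega^i$ and $\nu\in\omega^j$ are incomparable.
- An *inp-pattern of height $\kappa$* consists of rows $\{\varphi_i(x,a_{i,n}):n<\omega\}$, for $i<\kappa$. Row $i$ is $k_i$-inconsistent for some finite $k_i$, and every choice of one formula from each row is consistent.

For each kind $X$ of pattern, $\kappa_X^n(T)$ is the least cardinal that is not the height of an $X$-pattern with $|x|=n$. Put $\kappa_X(T)=\sup_n\kappa^n_X(T)$.

### Previous results

Shelah asked whether $\kappa_{\rm cdt}=\kappa_{\rm sct}+\kappa_{\rm inp}$, with each invariant rounded up to a regular cardinal [S1, Question III.7.14]. Chernikov and Ramsey proved equality for countable theories [CR]. Ramsey then answered the general question.

**Theorem 1 (Ramsey [R]).** *There is a stable theory $T$ with $\kappa_{\rm cdt}(T)>\kappa_{\rm sct}(T)+\kappa_{\rm inp}(T)$. Moreover, it is consistent with ZFC that for every regular uncountable $\kappa$ there is such a theory with $|T|=\kappa$.*

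Ramsey's proof is the only one I know of. It builds $T$ from a coherent system of Fraïssé limits. It analyses patterns through a normal form, indiscernible trees, and Chernikov's reduction of inp-patterns to one variable. Its ZFC part rests on Shelah's deep colouring theorem $\mathrm{Pr}_1(\lambda^{++},\lambda^{++},\lambda^{++},\lambda)$ for regular $\lambda$ [S2].

### What is proved here

Call a graph on a regular uncountable cardinal $\kappa$ *good* if:

- **(G1)** every set of $\kappa$ vertices contains an edge;
- **(G2)** in every $\kappa$-sequence of pairwise disjoint finite sets of vertices, some two terms have no edge between them.

Condition (G2) is trivial for sequences with an empty term.

**Theorem 2.** *If there is a good graph on $\kappa$, then there is a complete stable theory $T$, in a language of $\kappa$ binary relations, with*
$$\kappa_{\rm cdt}(T)=\kappa^+,\qquad \kappa_{\rm sct}(T)\le\kappa,\qquad \kappa_{\rm inp}(T)\le\kappa .$$

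**Proposition 3.** *There is a good graph (a) on the bounding number $\mathfrak b$, and (b) on $\lambda^+$ whenever $\lambda$ is infinite and $2^\lambda=\lambda^+$.*

*Proof of Theorem 1.* Theorem 2 and part (a) give the first assertion. For the second, work in Gödel's constructible universe, cut off at its first inaccessible cardinal if it has one. There every regular uncountable cardinal has the form $\lambda^+=2^\lambda$, so part (b) applies. ∎

Since $\kappa$ is regular, the inequality survives rounding up to regular cardinals.

### What is new

The proof is simpler in two ways.

1. **Shelah's colouring theorem is not needed.** Conditions (G1) and (G2) are the two consequences of a strong colouring that Ramsey uses. They already hold for pointwise domination on an unbounded chain in $\omega^\omega$. In particular, the ZFC example has size $\mathfrak b\le 2^{\aleph_0}$.
2. **The model theory reduces to equalities between entries of finite lists.** We write down one explicit structure. We exclude inp-patterns by finding two comparable nodes, and sct-patterns by a counting argument. Both arguments apply directly to arbitrary formulas in any number of variables.

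The idea of attaching objects partially to the levels of a tree, coherently on prescribed pairs of levels, is Ramsey's. The combinatorics in Proposition 3(a) is due to Todorcevic [T1, T2], and 3(b) is a pared-down form of an argument of Galvin [G]. Both are proved in full in Section 4.

Besides compactness, back-and-forth and the $\Delta$-system lemma, we use two standard facts.

- By the finite Ramsey theorem and compactness, the parameters of an inp-pattern can be chosen so that each row is indiscernible over the other rows [C, Lemma 2.2].
- A stable theory has $\kappa_{\rm cdt}(T)\le|T|^+$ [S1, III.7; CR, §3]. This gives only the exact value in Theorem 2 and is not needed for Theorem 1.

## 2. The structure

Fix a good graph on $\kappa$. Let $Y$ be the tree $\omega^{<\kappa}$, with root $\emptyset$. Write $y|\gamma$ for restriction, so $y|\gamma=y$ if $y$ has level at most $\gamma$.

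A *labelling* of a set $w\subseteq\kappa$ assigns to each $\alpha\in w$ either a node of level $\alpha$ or the root, in such a way that **adjacent vertices receive comparable nodes**. Every labelling of $w$ extends to $\kappa$ by assigning the root to all other vertices.

Let $M$ consist of $\aleph_0$ copies of each labelling of $\kappa$. Write $a(\alpha)$ for the node that $a\in M$ assigns to $\alpha$. Let $L$ consist of symbols for the binary relations
$$x(\alpha)|\gamma=y(\beta)|\delta\qquad(\gamma\le\alpha<\kappa,\ \ \delta\le\beta<\kappa)$$
on $M$, and let $T$ be the $L$-theory of $M$.

**A cdt-pattern of height $\kappa$.** Let $\varphi_\alpha(x,y)$ be $x(\alpha)=y(\alpha)$. For $\eta\in\omega^\alpha$ choose $a_\eta$ with $a_\eta(\alpha)=\eta$. Siblings give contradictory formulas, and the branch $\eta\in\omega^\kappa$ is realized by the labelling $\alpha\mapsto\eta|\alpha$. Thus $\kappa_{\rm cdt}(T)\ge\kappa^+$.

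Now replace $(M,Y)$, with its tree order, level predicates, restriction maps and maps $a\mapsto a(\alpha)$, by a sufficiently saturated elementary extension. We keep the same notation. The sort $Y$ is only for bookkeeping: "formula" always means $L$-formula, with variables ranging over $M$.

A *window* is a finite set $w\subseteq\kappa$ containing $0$. Let $L_w$ consist of the relations with all indices in $w$. Let $Y_w$ be the tree of nodes whose levels lie in $w$. A *subtree* of $Y_w$ is a nonempty downward closed subset of $Y_w$, so isomorphisms between subtrees preserve levels. For every window $w$ we have:

- **(F1)** An isomorphism between finite subtrees of $Y_w$ extends to one defined on any given larger finite subtree.
- **(F2)** Every element of $M$ induces a labelling of $w$, and every labelling of $w$ is induced by infinitely many elements.

For (F1), add nodes one at a time, using that each node below the top level of $Y_w$ has infinitely many immediate successors. This branching property and (F2) are first-order, so they persist in the extension.

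### Types

The *coordinates* of $a\in M$ are $a$ itself and the nodes $a(\alpha)|\gamma$ with $\gamma\le\alpha<\kappa$. Its *$w$-coordinates* are $a$ itself and those nodes with $\gamma,\alpha\in w$. For a finite tuple $a=(a_k)_k$, let $a^w$ list the $w$-coordinates of all the $a_k$, indexed in a fixed order.

Two lists of the same length are *similar*, written $e\sim e'$, if $e_p=e_q\iff e'_p=e'_q$ for all positions $p,q$.

- **(F3)** $a^w\sim b^w$ if and only if $a\sim b$ and some isomorphism between finite subtrees of $Y_w$ sends $a_k(\alpha)$ to $b_k(\alpha)$ for all $k$ and all $\alpha\in w$.

Indeed, $(y|\gamma)|\delta=y|\min(\gamma,\delta)$. So the nodes in $a^w$ form a subtree, and if $a^w\sim b^w$, the entrywise bijection commutes with restriction to each level in $w$. It is therefore an isomorphism. The converse is immediate.

**Lemma 4.** *If $a^w\sim b^w$, then $a$ and $b$ satisfy the same $L_w$-formulas.*

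*Proof.* They satisfy the same atomic $L_w$-formulas, so it suffices to check the back-and-forth condition. Let $c\in M$ be outside $a$. By (F1), extend the isomorphism $h$ from (F3) to the nodes of $(ac)^w$. Then $\alpha\mapsto h(c(\alpha))$ is a labelling of $w$. By (F2) it is induced by some $d$ outside $b$, and (F3) gives $(ac)^w\sim(bd)^w$. ∎

Call two lists *similar over $S$* if they are similar and agree at every position where either has an entry in $S$. We will use the following trivial count twice.

$$\text{Over a countable set, finite lists fall into countably many similarity classes.}\tag{$*$}$$

Take $S$ to be the set of $w$-coordinates of a countable parameter set. Then $(*)$ and Lemma 4 show that $T{\restriction}L_w$ is $\omega$-stable. Every formula lies in some $L_w$, so **$T$ is stable**. Hence also $\kappa_{\rm cdt}(T)=\kappa^+$.

## 3. The two upper bounds

### There is no inp-pattern of height κ

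Suppose $(\varphi_i(x,a_{i,n}))_{i<\kappa,\,n<\omega}$ is one, with each row indiscernible over the others. Choose windows $w_i$ with $\varphi_i\in L_{w_i}$, and let $b$ realize $\{\varphi_i(x,a_{i,0}):i<\kappa\}$.

Fix $i$ and consider the lists $a_{i,n}^{w_i}$ for $n<\omega$. Equalities between coordinates are expressed by $L$-formulas. So, by indiscernibility, an entry either occupies the same positions in all these lists or occurs in just one of them. Call entries of the second kind *moving*.

We claim that $b^{w_i}$ contains a moving entry $c_i$ of $a_{i,0}^{w_i}$. Since $b^{w_i}$ is finite, it contains no moving entry of $a_{i,n}^{w_i}$ for all large $n$. If the same held for $n=0$, we would have $(ba_{i,n})^{w_i}\sim(ba_{i,0})^{w_i}$ for all large $n$. By Lemma 4, $b$ would satisfy infinitely many formulas of row $i$, which is impossible.

Since $c_i$ is moving and row $i$ is indiscernible over the other rows,
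$$c_i\text{ is not a coordinate of any element of }a_{j,0}\qquad(j\ne i).\tag{1}$$

Some element $b_k$ of the tuple $b$ has $c_i$ as a coordinate for $\kappa$ many $i$. Consider only these $i$. No $c_i$ is $b_k$ itself, since then $b_k$ would be an element of $a_{i,0}$, contrary to (1). So $c_i=b_k(\alpha_i)|\gamma_i$ for some $\gamma_i\le\alpha_i$.

By (G1) there are $i\ne j$ such that $\alpha_i$ and $\alpha_j$ are equal or adjacent. Then $b_k(\alpha_i)$ and $b_k(\alpha_j)$ are comparable, and hence so are $c_i$ and $c_j$. Say $c_i$ is a restriction of $c_j$. As $c_j$ is a coordinate of an element of $a_{j,0}$, so is $c_i$. This contradicts (1). ∎

### There is no sct-pattern of height κ

We first show that labellings can be glued when no edge prevents it.

**Lemma 5.** *Let $u,v$ be windows such that $r=u\cap v$ is an initial segment of $v$ and no edge joins $u\setminus r$ to $v\setminus r$. Suppose $\varphi(b,a)$ and $\psi(d,a)$ hold, where $\varphi\in L_u$ and $\psi\in L_v$, and suppose $a^vb^r\sim a^vd^r$. Then $\varphi(x,a)\wedge\psi(x,a)$ is consistent.*

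*Proof.* Since $r$ is an initial segment of $v$, the nodes of $a^vd^r$ form a subtree of $Y_v$, as do those of $a^vb^r$. As in (F3), the entrywise map $h$ from the first to the second is an isomorphism. By (F1), extend $h$ to the nodes of $(ad)^v$. For each $k$ put
$$s_k(\alpha)=\begin{cases}b_k(\alpha)&\text{if }\alpha\in u,\\ h(d_k(\alpha))&\text{if }\alpha\in v.\end{cases}$$
The two clauses agree on $r$. Every edge within $u\cup v$ lies within $u$ or within $v$, so $s_k$ is a labelling of $u\cup v$.

The hypothesis gives $ab\sim ad$. Thus $b_k=b_l$ implies $s_k=s_l$. If $b_k$ is an element of $a$, then $d_k=b_k$ and $h$ fixes the nodes of $a^v$, so $b_k$ itself induces $s_k$. By (F2) we can therefore choose a tuple $c$ such that $ac\sim ab$ and each $c_k$ induces $s_k$.

By (F3), $(ac)^u\sim(ab)^u$ and $(ac)^v\sim(ad)^v$. By Lemma 4, $c$ satisfies both formulas. ∎

Now suppose $(\varphi_i)$, $(a_\eta)$ is an sct-pattern of height $\kappa$, with $\varphi_i\in L_{w_i}$ for windows $w_i$. By the $\Delta$-system lemma, there are a set $I$ of $\kappa$ successor ordinals and a window $r$ with $w_i\cap w_j=r$ for all distinct $i,j\in I$. After discarding fewer than $\kappa$ indices, $r$ is an initial segment of every $w_i$ with $i\in I$. Applying (G2) repeatedly to final segments of $I$, choose
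$$i_0<j_0<i_1<j_1<\cdots\quad\text{in }I$$
with no edge between $w_{i_n}\setminus r$ and $w_{j_n}\setminus r$.

For $\sigma\in2^\omega$, let $\eta_\sigma\in\omega^\kappa$ take the value $\sigma(n)$ at $i_n-1$ for each $n$, and $0$ elsewhere. Let $b_\sigma$ realize the branch $\eta_\sigma$. For fixed $n$ there are only finitely many tuples $a_{\eta_\sigma|i_n}$ and $a_{\eta_\sigma|j_n}$. So one countable set $S$ contains their $w_{j_n}$-coordinates for every $n$.

By $(*)$, there are $\sigma\ne\tau$ such that $b_\sigma^r$ and $b_\tau^r$ are similar over $S$. Choose $n$ with $\sigma(n)\ne\tau(n)$. Then $\eta=\eta_\sigma|i_n$ and $\nu=\eta_\tau|j_n$ are incomparable. Apply Lemma 5 with
$$u=w_{i_n},\quad v=w_{j_n},\quad a=a_\eta a_\nu,\quad b=b_\sigma,\quad d=b_\tau .$$
It shows that $\varphi_{i_n}(x,a_\eta)\wedge\varphi_{j_n}(x,a_\nu)$ is consistent, a contradiction. This completes the proof of Theorem 2. ∎

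## 4. Good graphs

### Proof of Proposition 3(a)

For $f,g\in\omega^\omega$, write $f<^*g$ if $f(n)<g(n)$ for all large $n$. The cardinal $\mathfrak b$ is the least size of a $<^*$-unbounded family. It is uncountable by diagonalization.

Given an unbounded family $(g_\alpha)_{\alpha<\mathfrak b}$, recursively choose increasing functions $f_\alpha$ that are $<^*$-above $g_\alpha$ and all earlier $f_\beta$. Every cofinal subsequence of $(f_\alpha)_{\alpha<\mathfrak b}$ is unbounded. In particular, $\mathfrak b$ is regular. Define the graph by
$$\alpha<\beta\text{ are adjacent}\iff f_\alpha(n)\le f_\beta(n)\text{ for all }n.$$

**(G1).** Let $X\subseteq\mathfrak b$ have size $\mathfrak b$. Since $\omega^{<\omega}$ is countable, there is $\delta<\mathfrak b$ such that every finite initial segment of an $f_\beta$ with $\beta\in X$ is also an initial segment of some $f_\alpha$ with $\alpha\in X\cap\delta$. By pigeonhole, there are $m<\omega$ and a cofinal set $X'\subseteq X$ above $\delta$ such that $f_\delta(n)<f_\beta(n)$ for all $\beta\in X'$ and $n\ge m$.

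Since $\{f_\beta:\beta\in X'\}$ is unbounded, there is a least $k$ for which $\{f_\beta(k):\beta\in X'\}$ is infinite. Only finitely many sequences $f_\beta|k$ occur for $\beta\in X'$. So for one of them, say $t$, the values $f_\beta(k)$ with $\beta\in X'$ and $f_\beta|k=t$ are unbounded.

Choose $\alpha\in X\cap\delta$ with $f_\alpha|k=t$. Choose $l\ge k,m$ with $f_\alpha(n)<f_\delta(n)$ for all $n\ge l$. Finally choose $\beta\in X'$ with $f_\beta|k=t$ and $f_\beta(k)\ge f_\alpha(l)$. Then:

- for $n<k$, we have $f_\alpha(n)=f_\beta(n)$;
- for $k\le n<l$, we have $f_\alpha(n)\le f_\alpha(l)\le f_\beta(k)\le f_\beta(n)$;
- for $n\ge l$, we have $f_\alpha(n)<f_\delta(n)<f_\beta(n)$.

Thus $\alpha$ and $\beta$ are adjacent.

**(G2).** Let $(v_i)_{i<\mathfrak b}$ be pairwise disjoint nonempty finite sets. Passing to a subsequence, assume $\max v_i<\min v_j$ for $i<j$. For each $i$ choose $n_i,m_i<\omega$ with
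$$f_\beta(n_i)\le m_i<f_\alpha(n_i)\qquad\text{for all }\beta\in v_i,\ \alpha\in v_{i+1}.$$
There are $i,j$ with $i+1<j$ and $(n_i,m_i)=(n_j,m_j)$. Call this pair $(n,m)$. If $\alpha\in v_{i+1}$ and $\beta\in v_j$, then $\alpha<\beta$ but $f_\alpha(n)>m\ge f_\beta(n)$. So no edge joins $v_{i+1}$ to $v_j$. ∎

### Proof of Proposition 3(b)

Let $\kappa=\lambda^+=2^\lambda$. List as $(B_\gamma)_{\gamma<\kappa}$ all families of $\lambda$ pairwise disjoint nonempty finite subsets of $\kappa$. We recursively choose the set $N_\beta\subseteq\beta$ of neighbours of $\beta$ below $\beta$. For finite $v$, let $B_\gamma[v]$ consist of the members of $B_\gamma$ disjoint from $\bigcup_{\alpha\in v}N_\alpha$.

At stage $\beta$, consider the families $B_\gamma[v]$ of size $\lambda$ for which $\{\gamma\}\cup v\cup\bigcup B_\gamma\subseteq\beta$. There are at most $\lambda$ of them. In $\lambda$ steps, visit each of them $\lambda$ times. At each step, pick two members of the current family that are disjoint from all sets picked earlier in this stage. This is possible because fewer than $\lambda$ points have been used.

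Let $N_\beta$ be the union of the first members of these pairs (empty if there are no families to consider). For each family considered, $N_\beta$ includes a member of $B_\gamma[v]$, and the second members show that $|B_\gamma[v\cup\{\beta\}]|=\lambda$.

Given $\gamma$, choose $\delta<\kappa$ with $\{\gamma\}\cup\bigcup B_\gamma\subseteq\delta$. Then:

1. every $\beta\ge\delta$ has a neighbour in $\bigcup B_\gamma$;
2. $|B_\gamma[v]|=\lambda$ for every finite $v\subseteq\kappa\setminus\delta$, as we see by adding the elements of $v$ in increasing order.

For (G1), let $B_\gamma$ consist of $\lambda$ singletons from the given set, and apply 1 to an element $\beta\ge\delta$ of that set. For (G2), let $B_\gamma$ consist of $\lambda$ of the given finite sets, and let $v$ be another of them, disjoint from $\delta$. By 2, $B_\gamma[v]$ has a member, and no edge joins that member to $v$. ∎

**Remark.** The principle $\mathrm{Pr}_1(\kappa,\kappa,2,\aleph_0)$ provides a 2-colouring of $[\kappa]^2$ such that, for either colour, any $\kappa$ disjoint finite sets include two joined entirely in that colour. Either colour class is then a good graph. So Theorem 2 also covers every cardinal at which [R] obtains a counterexample.
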